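\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.0in,textheight=9in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the identification of a heat source from two flux measurements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat equation on the unit disc with a source $p(x)q(t)$, where both factors are unknown and $q$ is a step function. Rundell and Zhang proved that the flux at two suitably placed boundary points determines $(p,q)$ up to scaling. We prove their theorem in full by looking at the first time interval on which two sources differ, and at the lowest eigenfunction present in the difference. The argument needs no Laplace transform, no eigenvalue asymptotics, no normalization of eigenfunctions and no induction.
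\end{abstract}

\section{Introduction}

Finding the source $f$ in $u_t-\Delta u=f$ from boundary measurements of $u$ is a classical inverse problem; see \cite{Cannon,Isakov}. Such measurements cannot determine a general $f(x,t)$, so some structure has to be assumed. In this note the source is a product of two unknown factors and there are only two sensors.

Let $\Omega$ be the unit disc in $\mathbb{R}^2$, with outward normal $\nu$, and let $u$ satisfy
\begin{equation}\label{pde}
\begin{cases}
u_t-\Delta u=p(x)q(t) &\text{in }\Omega\times(0,\infty),\\
u=0 &\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=0 &\text{in }\Omega.
\end{cases}
\end{equation}
The data are the fluxes $\partial_\nu u(z_\ell,t)$ at the points $z_\ell=(\cos\theta_\ell,\sin\theta_\ell)$, $\ell=1,2$.

Hettlich and Rundell \cite{HR} used such data for the case $q=1$, $p=\chi_D$. Rundell and Zhang \cite[Theorem 1]{RZ} then obtained the following result. Its hypotheses, recalled in Section 2, ask that $p$ be slightly smoother than $L^2$ and that $q$ be a step function, possibly with infinitely many jumps.

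\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{angle}
\theta_1-\theta_2\notin\pi\mathbb{Q}.
\end{equation}
Let $u$ and $\tilde u$ solve \eqref{pde} for two pairs $(p,q)$ and $(\tilde p,\tilde q)$, each satisfying Assumption \ref{ass}. If
\[
\partial_\nu u(z_\ell,t)=\partial_\nu\tilde u(z_\ell,t)\qquad\text{for }t>0,\ \ell=1,2,
\]
then $p=C_0\tilde p$ in $L^2(\Omega)$ and $q=C_0^{-1}\tilde q$ on $[0,\infty)$ for some constant $C_0\neq0$.
\end{theorem}

The proof in \cite{RZ} passes through eight lemmas. It represents the flux as a series by means of harmonic polynomials and an adjoint problem, takes Laplace transforms, applies Liouville's theorem, and removes the jumps of $q$ one at a time. This method was extended to fractional diffusion in \cite{LZ}, and to general domains with data on an open part of the boundary in \cite{LZZ}.

Several recent papers argue directly in the time variable. Gong, Jin, Kian and Liu \cite{GJKL} identify a point source with a step amplitude, starting from the first interval on which both amplitudes are constant. Dalmasso, Cen and Kian \cite{DCK} recover a measure with a known time factor, after splitting the solution into an elliptic part and a smoother remainder. Closest to this note is the work of Bianchi, Dai, Zhang, Zhang and Zhang \cite{BDZ}. They prove that the flux map on a single time interval is injective, and deduce uniqueness on a prescribed time mesh by forward substitution. On a common refinement of two meshes their argument would also give Theorem \ref{main}, and it is the simplest earlier route that we know. Like \cite{RZ}, it works with a series for the whole flux that converges absolutely up to the switching time. This convergence comes from the exact normalization of the Bessel eigenfunctions, Weyl's law and the fractional smoothness of the source.

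Our goal is to show that this series is not needed. Just after two sources first differ, the difference of the solutions is a steady state minus a freely decaying solution. The steady state is the only rough term, and its flux never has to be expanded or estimated, because it does not depend on time. It remains to show that the decaying solution cannot have constant flux, and one crude estimate does this. The ingredients themselves are not new. Lemma \ref{eigen} is the two-point computation of \cite{HR,RZ}, and Lemma \ref{decay} is a variant of the classical argument behind Fattorini's criterion in control theory \cite{Fattorini,BT}. Both are proved below.

Section 2 recalls the standard facts that we use and states the assumptions. Section 3 contains the two lemmas and the proof of Theorem \ref{main}. Section 4 reviews the role of the hypotheses.

\section{Preliminaries and background}

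\subsection{Eigensystem of the disc}

Let $A=-\Delta$ with domain $H^2(\Omega)\cap H_0^1(\Omega)$, let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and let $0<\lambda_1<\lambda_2<\cdots\to\infty$ be the \emph{distinct} eigenvalues of $A$. Every $v\in L^2(\Omega)$ is an orthogonal sum $v=\sum_n v_n$ with $Av_n=\lambda_nv_n$. As usual,
\[
e^{-tA}v=\sum_n e^{-\lambda_nt}v_n\quad(\re t\ge0),\qquad
\D(A^\beta)=\Big\{v:\ \sum_n\lambda_n^{2\beta}\|v_n\|^2<\infty\Big\}.
\]

By separation of variables, the eigenspace of $\lambda$ is spanned by $J_m(\sqrt\lambda\,r)\cos m\theta$ and $J_m(\sqrt\lambda\,r)\sin m\theta$, where $m$ runs over the integers $m\ge0$ with $J_m(\sqrt\lambda)=0$. Siegel's theorem, also known as Bourget's hypothesis, states that $J_m$ and $J_{m'}$ have no common positive zero for integers $0\le m<m'$; see \cite{Siegel} and \cite[\S15.28]{Watson}. So only one $m$ occurs, and every eigenfunction can be written as
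\begin{equation}\label{form}
\varphi(r,\theta)=J_m(\sqrt\lambda\,r)\,\big[a\cos m(\theta-\theta_1)+b\sin m(\theta-\theta_1)\big].
\end{equation}
This description of the spectrum is also the starting point of \cite{RZ,BDZ}. Section 4 shows that it cannot be avoided.

\subsection{Assumptions and regularity of the solution}

Let $H$ be the Heaviside function, with $H(0)=1$. The hypotheses of \cite{RZ} are as follows.

\begin{assumption}\label{ass}
\hfill
\begin{itemize}
\item $p\neq0$, and $p\in\D(A^\gamma)$ for some $\gamma>0$.
\item $q\in L^1(0,\infty)$ and $q(t)=\sum_{k=1}^Kq_kH(t-c_k)$, where $1\le K\le\infty$, every $q_k\ne0$, $c_1\ge0$, and $c_{k+1}-c_k\ge\eta$ for some $\eta>0$.
\end{itemize}
\end{assumption}

For $v\in C^1(\overline\Omega)$ we write
\[
Bv=\big(\partial_\nu v(z_1),\,\partial_\nu v(z_2)\big).
\]
Elliptic regularity and Sobolev's theorem give the continuous embeddings
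$\D(A^\beta)\subset H^{2\beta}(\Omega)\subset C^1(\overline\Omega)$ for $\beta>1$; see \cite[Chapters 1 and 2]{LM}. In particular,
\begin{equation}\label{bound}
|Bv|\le C\|A^2v\|,\qquad v\in\D(A^2).
\end{equation}
Note that $e^{-tA}v\in\D(A^2)$ whenever $v\in L^2(\Omega)$ and $\re t>0$.

The solution with source $f$ and zero initial and boundary values is $\int_0^te^{-(t-s)A}f(s)\,ds$. If $f=0$ on $[0,c)$ and $f=h\in L^2(\Omega)$ on $[c,c+t)$, its value at time $c+t$ is therefore
\begin{equation}\label{step}
\int_0^te^{-sA}h\,ds=v-e^{-tA}v,\qquad v=A^{-1}h.
\end{equation}
Under Assumption \ref{ass}, $u(\cdot,t)$ is a finite sum of such terms, one for each $c_k<t$, with $v=q_kA^{-1}p\in\D(A^{1+\gamma})\subset C^1(\overline\Omega)$. Hence the data $Bu(\cdot,t)$ are defined for every $t>0$.

\section{Uniqueness}

Condition \eqref{angle} is assumed throughout this section.

\subsection{Auxiliary lemmas}

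\begin{lemma}\label{eigen}
Every eigenfunction $\varphi\ne0$ of $A$ satisfies $B\varphi\neq0$.
\end{lemma}

\begin{proof}
With $\delta=\theta_2-\theta_1$, formula \eqref{form} gives
\[
B\varphi=\sqrt\lambda\,J_m'(\sqrt\lambda)\,\big(a,\ a\cos m\delta+b\sin m\delta\big).
\]
Here $J_m'(\sqrt\lambda)\ne0$, since a nonzero solution of Bessel's equation has no double zero in $(0,\infty)$. Thus $B\varphi=0$ would force $a=0$ and $b\sin m\delta=0$. By \eqref{angle}, either $b=0$ or $m=0$, and in both cases $\varphi=0$.
\end{proof}

\begin{lemma}\label{decay}
If $0\neq v\in L^2(\Omega)$, then $G(t)=Be^{-tA}v$ is not constant on any interval $(0,\epsilon)$.
\end{lemma}

\begin{proof}
Let $N\ge1$ and $\re t\ge2/\lambda_N$. Then $\lambda\mapsto\lambda^2e^{-\lambda\re t}$ decreases on $[\lambda_N,\infty)$, so \eqref{bound} and orthogonality give
\begin{equation}\label{tail}
\Big|G(t)-\sum_{n<N}e^{-\lambda_nt}Bv_n\Big|
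\le C\Big\|\sum_{n\ge N}\lambda_n^2e^{-\lambda_nt}v_n\Big\|
\le C\lambda_N^2e^{-\lambda_N\re t}\|v\|.
\end{equation}
Letting $N\to\infty$ shows that $G$ is a locally uniform limit of entire functions on $\re t>0$, and hence is holomorphic there. Next let $j$ be the least index with $v_j\ne0$. Taking $N=j+1$ in \eqref{tail} and using Lemma \ref{eigen}, we get
\begin{equation}\label{limit}
\lim_{t\to+\infty}e^{\lambda_jt}G(t)=Bv_j\neq0.
\end{equation}
If $G$ were constant on $(0,\epsilon)$, it would be constant on $(0,\infty)$ by the identity theorem. Then $e^{\lambda_jt}G(t)$ would be either identically zero or unbounded, contrary to \eqref{limit}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
The difference $w=u-\tilde u$ satisfies $Bw(\cdot,t)=0$ for $t>0$. Its source
\[
f(t)=q(t)p-\tilde q(t)\tilde p
\]
is a right-continuous step function with values in $L^2(\Omega)$, with finitely many jumps in each bounded interval. Suppose that $f$ is not identically zero. Then there are $c\ge0$, $\epsilon>0$ and $h\neq0$ such that $f=0$ on $[0,c)$ and $f=h$ on $[c,c+\epsilon)$. The function $v=A^{-1}h$ is nonzero, and it lies in $C^1(\overline\Omega)$ because $A^{-1}p$ and $A^{-1}\tilde p$ do. By \eqref{step},
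\begin{equation}\label{first}
w(\cdot,c+t)=v-e^{-tA}v,\qquad 0<t<\epsilon.
\end{equation}
Applying $B$ gives $Be^{-tA}v=Bv$ on $(0,\epsilon)$, which contradicts Lemma \ref{decay}.

Hence $q(t)p=\tilde q(t)\tilde p$ for every $t\ge0$. At $t=c_1$ this reads $p=C_0\tilde p$ with $C_0=\tilde q(c_1)/q_1$, and $C_0\ne0$ since $p\neq0$. It follows that $(C_0q(t)-\tilde q(t))\tilde p=0$ for every $t\ge0$. As $\tilde p\ne0$, we conclude that $q=C_0^{-1}\tilde q$.
\end{proof}

\begin{remark}\label{general}
The same proof allows rougher sources and fewer data. Let $0<T\le\infty$, and let $f_1,f_2:[0,T)\to L^2(\Omega)$ be right-continuous step functions with finitely many jumps in each compact subinterval. They need not be products. By \eqref{step}, the corresponding solutions take values in $\D(A)\subset C(\overline\Omega)$. \emph{If their one-sided radial derivatives at $z_1$ and $z_2$ exist and agree for a dense set of times in $(0,T)$, then $f_1=f_2$.}

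Indeed, these derivatives extend $B$ linearly to the space of continuous functions for which they exist. If $f_1\ne f_2$, we obtain \eqref{first} as before, with $v\neq0$ and $c+\epsilon<T$. Evaluating it at the observation times shows that $Bv$ exists and that $Be^{-tA}v=Bv$ on a dense subset of $(0,\epsilon)$. By continuity this holds on all of $(0,\epsilon)$, contradicting Lemma \ref{decay}.

The derivatives always exist for sources with values in $L^s(\Omega)$, $2<s<\infty$, because $A^{-1}$ maps $L^s(\Omega)$ into $W^{2,s}(\Omega)\subset C^1(\overline\Omega)$ \cite[Theorem 9.15]{GT}. In particular, Theorem \ref{main} holds for nonzero $p,\tilde p\in L^\infty(\Omega)$, a case that \cite{RZ} could not include.
\end{remark}

\section{Concluding remarks and future work}

The smoothness of $p$ served only to define the data, the gap $\eta$ only to keep the jumps from accumulating, and the integrability of $q$ was not used. The remaining ingredients cannot be removed.

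First, Lemma \ref{eigen} is necessary for the theorem. If $\varphi$ is an eigenfunction with $B\varphi=0$, then the solution with source $\varphi(x)q(t)$ is a multiple of $\varphi$ at every time. So the admissible pairs $(\varphi,\chi_{[0,1)})$ and $(\varphi,\chi_{[0,2)})$ both give zero data. Such a $\varphi$ exists when \eqref{angle} fails: take $a=0$, $b=1$ in \eqref{form}, with $m\ge1$ and $m(\theta_2-\theta_1)\in\pi\mathbb{Z}$. It would also exist if two Bessel functions of different nonnegative integer orders shared a positive zero, since $B$ cannot be injective on an eigenspace of dimension three or more. Thus Theorem \ref{main} implies Bourget's hypothesis, and every proof must either quote that fact or reprove it.

Second, some restriction on $q$ is needed. Let $\varphi$ and $\psi$ be radial eigenfunctions with eigenvalues $\lambda\neq\mu$, scaled so that $\partial_\nu\varphi=\partial_\nu\psi=1$. The sources $\varphi(x)e^{-\mu t}$ and $\psi(x)e^{-\lambda t}$ produce the same flux $(e^{-\mu t}-e^{-\lambda t})/(\lambda-\mu)$ at every boundary point.

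Finally, the shape of the domain entered only through Lemma \ref{eigen}. The proof applies to any smooth bounded planar domain and any finite set of sensors for which no eigenfunction has zero flux at all of them. It gives no stability estimate. A quantitative version would need lower bounds for $|\sin m(\theta_1-\theta_2)|$ and control of the analytic continuation in Lemma \ref{decay}.

\end{document}
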